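\documentclass{article}

\usepackage[margin=1.125in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Wedge-Lifted Codes via the Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hastings, Kanne, Li and Wootters on binary codes with the disjoint repair group property. We observe that each of their wedges is the zero set of a sparse polynomial built from the field norm. The redundancy bound then follows by expanding one product.
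\end{abstract}

\section{Introduction}\label{sec:intro}

In this work, we revisit the \emph{wedge-lifted codes} of Hastings, Kanne, Li and Wootters \cite{HKLW21} and give a simpler proof of their main theorem.

A \emph{binary code} of \emph{length} $N$ is a set $\cC\subseteq\F_2^N$, and its \emph{redundancy} is $N-\log_2|\cC|$. The goal is to keep the redundancy small while ensuring that every symbol of a codeword can be recovered in many disjoint ways.

\begin{definition}
A \emph{repair group} for a coordinate $i$ of $\cC$ is a set $S$ of coordinates, not containing $i$, such that $c|_S$ determines $c_i$ for $c\in\cC$. The code has the \emph{$t$-disjoint repair group property} ($t$-DRGP) if each coordinate has $t$ pairwise disjoint repair groups.
\end{definition}

This property arises in distributed storage and in private information retrieval \cite{FVY15}. The result we reprove is the following.

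\begin{theorem}[\cite{HKLW21}]\label{thm:main}
Let $d\ge1$ be an integer. For infinitely many $N$, some binary code of length $N$ has the $(t-1)$-DRGP and redundancy $t^{\log_2(2-2^{-d})}\sqrt N$, where $t=N^{1/(2d)}$.
\end{theorem}

Our proof uses only basic linear algebra and the definition of the norm of a finite field extension. It gives $t$ repair groups in place of $t-1$.

\paragraph{Organization}
We first discuss earlier work and outline the argument. Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:codes} defines and analyzes the code, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\subsection{Related work}

\paragraph{Constructions with the DRGP}
Fazeli, Vardy and Yaakobi \cite{FVY15} achieved redundancy $O(t\sqrt N)$ for $t\le\sqrt N$. The lifted codes of Guo, Kopparty and Sudan \cite{GKS13} achieve $N^{\log_4 3}$ at $t=\sqrt N$, which corresponds to $d=1$. The partially lifted codes of Frank-Fischer, Guruswami and Wootters \cite{FGW17} achieve about $N^{0.714}$ at $t=N^{1/4}$, where Theorem~\ref{thm:main} gives about $N^{0.702}$. Over large alphabets, Li and Wootters \cite{LW19} achieved $O(t^{\log_2 3-1}\sqrt N)$. We know of no proof of Theorem~\ref{thm:main} for general $d$ other than the original one, and the repair groups that we use come from \cite{HKLW21}.

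\paragraph{Ranks of incidence matrices}
The closest earlier argument is \cite[Appendix~B]{LW19}, which handles $d=1$ by writing the indicator functions of lines as polynomials and bounding the dimension of their span. That case goes back to the computation of the $p$-rank of finite planes \cite{GM66}. Writing an indicator function as $1-P^{t-1}$ and splitting the power into Frobenius twists is a standard way to bound such ranks. See Blokhuis and Moorhouse \cite{BM95}, or Deng, Huang, Weng and Xiang \cite{DHWX23} for an application to storage codes. The factorization of a translated norm is familiar from norm-graphs \cite{KRS96}. Our contribution is to describe wedges by norms, so that these tools apply to them.

\subsection{Our approach}

Let $t=2^\ell$ and $q=t^d$. In \cite{HKLW21}, a \emph{wedge} is formed by the lines through a point $(a,b)\in\F_q^2$ whose slopes lie in one coset of the subgroup $H\le\F_q^\times$ of index $t-1$. Codewords are the $\F_q$-valued functions that sum to zero on each wedge. The analysis there uses Lucas's theorem and power sums over $H$ to decide which monomials violate a wedge check. It then converts this criterion into a condition on binary digits and counts the solutions. Finally, it passes to a binary code using the trace map and Delsarte's theorem.

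We work with the parity checks of a binary code from the start. The subgroup $H$ is the kernel of the norm $\nu\colon\F_q^\times\to\F_t^\times$, so a wedge is the solution set of one equation
\[
\nu(y-b)=\gamma\,\nu(x-a),\qquad \gamma\in\F_t^\times .
\]
All of these equations involve the same $2^{d+1}-1$ monomials, and both sides take values in the small field $\F_t$. Hence the indicator function of a wedge is obtained from a $(t-1)$-th power, which is a product of only $\ell$ Frobenius twists. Choosing one monomial from each factor gives the bound $(2^{d+1}-1)^\ell$. This one expansion replaces all of the steps listed above. It also allows $\gamma=0$, which adds the horizontal line as an extra repair group.

\section{Preliminaries}\label{sec:prelim}

Fix integers $d,\ell\ge1$, and put $t=2^\ell$ and $q=t^d$. The field $\F_q$ has characteristic $2$ and contains the subfield $\F_t=\{u\in\F_q: u^t=u\}$. The \emph{norm} is the polynomial
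\[
\nu(X)=X\cdot X^{t}\cdot X^{t^2}\cdots X^{t^{d-1}}.
\]

\begin{fact}\label{fact:norm}
For $x\in\F_q$ we have $\nu(x)\in\F_t$, and $\nu(x)=0$ if and only if $x=0$.
\end{fact}

\begin{proof}
Since $x^{t^d}=x$, taking $t$-th powers permutes the factors of $\nu(x)$, so $\nu(x)^t=\nu(x)$. The second claim holds because $\nu(x)$ is a positive power of $x$.
\end{proof}

\section{Binary wedge codes}\label{sec:codes}

We define the code and exhibit its repair groups in Section~\ref{ssec:def}. We bound its redundancy in Section~\ref{ssec:red}.

\subsection{Definition and repair groups}\label{ssec:def}

\begin{definition}
For $p=(a,b)\in\F_q^2$ and $\gamma\in\F_t$, let
\[
P_{p,\gamma}(X,Y)=\nu(Y-b)-\gamma\,\nu(X-a),
\]
and let the \emph{wedge} $W_{p,\gamma}$ be the set of zeros of $P_{p,\gamma}$ in $\F_q^2$. Let $\cC$ be the binary linear code of length $q^2$ consisting of all $c\colon\F_q^2\to\F_2$ that sum to zero on every wedge.
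\end{definition}

\begin{proposition}\label{prop:repair}
The code $\cC$ has the $t$-DRGP.
\end{proposition}

\begin{proof}
Fix $p=(a,b)$. Each of the $t$ wedges $W_{p,\gamma}$ contains $p$, so $c_p$ is the sum of $c$ over $W_{p,\gamma}\setminus\{p\}$. These $t$ repair groups are disjoint. Indeed, if $(x,y)$ lies in both $W_{p,\gamma}$ and $W_{p,\gamma'}$ with $\gamma\ne\gamma'$, then subtracting the two equations gives $\nu(x-a)=0$, and hence also $\nu(y-b)=0$. Thus $(x,y)=p$.
\end{proof}

\subsection{Redundancy}\label{ssec:red}

\begin{lemma}\label{lem:red}
The redundancy of $\cC$ is at most $(2^{d+1}-1)^\ell$.
\end{lemma}

\begin{proof}
The redundancy is the rank of the $0/1$ matrix whose rows are the indicator functions of the wedges. Rank is unchanged by field extension, so we may compute it over $\F_q$.

Since $t$ is a power of $2$, we have $\nu(X-a)=\prod_{i=0}^{d-1}(X^{t^i}-a^{t^i})$, and likewise for $\nu(Y-b)$. So every $P=P_{p,\gamma}$ is an $\F_q$-linear combination of the monomials in
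\[
M=\Big\{\prod_{i\in I}X^{t^i},\ \prod_{i\in I}Y^{t^i}\ :\ I\subseteq\{0,\dots,d-1\}\Big\}.
\]
The two families share the monomial $1$, so $|M|=2^{d+1}-1$.

By Fact~\ref{fact:norm}, $P$ maps $\F_q^2$ into $\F_t$. The indicator function of its zero set is therefore
\[
1-P^{t-1}=1-P\cdot P^2\cdot P^4\cdots P^{2^{\ell-1}}.
\]
Squaring is additive, so $P^{2^j}$ is a linear combination of the monomials $m^{2^j}$ with $m\in M$. Hence $P^{t-1}$ is a linear combination of the products
\[
m_0\,m_1^2\,m_2^4\cdots m_{\ell-1}^{2^{\ell-1}},\qquad m_0,\dots,m_{\ell-1}\in M.
\]
The constant $1$ is one of these products. So every row lies in the span of the same $|M|^\ell$ functions.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to express the bound in terms of $N$ and $t$.

\begin{theorem*}[Theorem~\ref{thm:main}, restated]
Let $d\ge1$ be an integer. For infinitely many $N$, some binary code of length $N$ has the $(t-1)$-DRGP and redundancy $t^{\log_2(2-2^{-d})}\sqrt N$, where $t=N^{1/(2d)}$.
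\end{theorem*}

\begin{proof}
For each $\ell\ge1$, the code $\cC$ has length $N=q^2=t^{2d}$. It has the $t$-DRGP by Proposition~\ref{prop:repair}, and hence the $(t-1)$-DRGP. By Lemma~\ref{lem:red}, its redundancy is at most
\[
(2^{d+1}-1)^\ell=(2-2^{-d})^\ell\cdot 2^{d\ell}=t^{\log_2(2-2^{-d})}\sqrt N .
\]
This is an integer no larger than $N$, so a subcode has exactly this redundancy, and subcodes inherit repair groups.
\end{proof}

\section{Conclusion}

We proved the theorem of \cite{HKLW21} by viewing wedges as zero sets of sparse $\F_t$-valued polynomials. We close with a remark and a question.

\begin{enumerate}
\item The two coordinates need not range over the same field. Take $x\in\F_{t^d}$ and $y\in\F_{t^e}$, each with its own norm to $\F_t$, and compute the rank over $\F_{t^{de}}$. Then $|M|=2^d+2^e-1$, and the same proofs give binary codes of length $t^{d+e}$ with the $t$-DRGP and redundancy at most $(2^d+2^e-1)^\ell$. For example, $(d,e)=(2,3)$ gives $t=N^{1/5}$ and redundancy below $N^{0.692}$, whereas $t\sqrt N=N^{0.7}$.

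\item Li and Wootters \cite{LW19} asked whether their redundancy $O(t^{\log_2 3-1}\sqrt N)$ can be reached over small alphabets. Can a different family of sparse polynomials achieve this for binary codes?
\end{enumerate}

\begin{thebibliography}{DHWX23}

\bibitem[BM95]{BM95}
A.~Blokhuis and G.~E. Moorhouse.
Some $p$-ranks related to orthogonal spaces.
\emph{J. Algebraic Combin.}, 4:295--316, 1995.

\bibitem[DHWX23]{DHWX23}
H.~Deng, H.~Huang, G.~Weng, and Q.~Xiang.
The BCH family of storage codes on triangle-free graphs is of unit rate.
arXiv:2310.04820, 2023.

\bibitem[FGW17]{FGW17}
S.~L. Frank-Fischer, V.~Guruswami, and M.~Wootters.
Locality via partially lifted codes.
In \emph{APPROX/RANDOM}, 2017. arXiv:1704.08627.

\bibitem[FVY15]{FVY15}
A.~Fazeli, A.~Vardy, and E.~Yaakobi.
Codes for distributed PIR with low storage overhead.
In \emph{ISIT}, 2015.

\bibitem[GKS13]{GKS13}
A.~Guo, S.~Kopparty, and M.~Sudan.
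New affine-invariant codes from lifting.
In \emph{ITCS}, 2013.

\bibitem[GM66]{GM66}
R.~L. Graham and F.~J. MacWilliams.
On the number of information symbols in difference-set cyclic codes.
\emph{Bell System Tech. J.}, 45:1057--1070, 1966.

\bibitem[HKLW21]{HKLW21}
J.~Hastings, A.~Kanne, R.~Li, and M.~Wootters.
Wedge-lifted codes.
In \emph{ISIT}, 2021. arXiv:2011.12435.

\bibitem[KRS96]{KRS96}
J.~Koll\'ar, L.~R\'onyai, and T.~Szab\'o.
Norm-graphs and bipartite Tur\'an numbers.
\emph{Combinatorica}, 16:399--406, 1996.

\bibitem[LW19]{LW19}
R.~Li and M.~Wootters.
Lifted multiplicity codes and the disjoint repair group property.
In \emph{APPROX/RANDOM}, 2019. arXiv:1905.02270.

\end{thebibliography}

\end{document}
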